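\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}{Example}

\def\crs{\mathrm{cr}}

\begin{document}

\title{Full Matchings and Rank-Unimodality of the Electrical Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The electrical poset $EP_n$ records the cells of the space of circular planar
electrical networks with $n$ boundary vertices. Its elements of rank $k$
correspond to the full matchings of $[2n]$ with $k$ crossings. Alman, Lian and
Tran conjectured in 2013 that $EP_n$ is rank-unimodal, and verified this for
$n\le 8$. We prove the conjecture for all sufficiently large $n$. Along the way
we show that the Touchard--Riordan polynomials, which count all matchings by
crossings, have strictly log-concave coefficients for every $n$, and we obtain a
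local limit theorem for the ranks of $EP_n$.
\end{abstract}

\section{Introduction}

A \emph{matching} of $[2n]=\{1,2,\dots,2n\}$ is a partition of $[2n]$ into $n$
blocks of size two, called \emph{arcs}. Two arcs $\{a,c\}$ and $\{b,d\}$ form a
\emph{crossing} if $a<b<c<d$. We write $\crs(M)$ for the number of crossings of
a matching $M$, and $T(n,k)$ for the number of matchings of $[2n]$ with $k$
crossings. The polynomial $T_n(q)=\sum_kT(n,k)q^k$ was determined by Touchard
\cite{Touchard} and Riordan \cite{Riordan}, and Flajolet and Noy \cite{FN} proved
that its coefficients obey a central limit theorem.

Matchings with a given number of crossings also occur in the theory of
electrical networks in a disk, developed by Colin de Verdi\`ere, Gitler and
Vertigan \cite{CGV} and by Curtis, Ingerman and Morrow \cite{CIM}. Consider
graphs embedded in a disk with $n$ vertices on its boundary. Two such graphs are
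equivalent if they have the same response matrix for some choice of positive
conductances. Alman, Lian and Tran \cite{ALT} ordered the equivalence classes by
deletion and contraction of edges, and called the result the \emph{electrical
poset} $EP_n$. They showed that it is the closure order on the cells of the space
of response matrices, and that it is graded by the least number of edges of a
graph in the class. Passing to medial graphs identifies the elements of rank $k$
with the matchings of the following kind that have $k$ crossings
\cite[Sections 2 and 3]{ALT}.

\begin{defi}
A nonempty interval of $[2n]$ is \emph{closed} in a matching $M$ if it is a union
of arcs of $M$. It is \emph{aligned} if it begins with an odd number and ends
with an even number. The matching $M$ is \emph{full} if $[2n]$ is its only
aligned closed interval.
\end{defi}

Here the $i$-th boundary vertex lies between the points $2i$ and $2i+1$, taken
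modulo $2n$. Let $X(n,k)$ be the number of full matchings of $[2n]$ with $k$
crossings, and let $X_n(q)=\sum_kX(n,k)q^k$. The first values are as follows.
\begin{center}
\begin{tabular}{c|ccccccccccc}
$n\setminus k$&0&1&2&3&4&5&6&7&8&9&10\\ \hline
2&1&1\\
3&1&3&3&1\\
4&1&6&14&16&10&4&1\\
5&1&10&40&85&110&97&65&35&15&5&1
\end{tabular}
\end{center}
Alman, Lian and Tran proved that $X_n(1)/T_n(1)\to e^{-1/2}$, computed the table
for $n\le8$, and conjectured that every row is unimodal
\cite[Conjecture 4.3.3]{ALT}. Later work has dealt with the \emph{uncrossing
poset} of all matchings of $[2n]$, which contains $EP_n$ and has rank numbers
$T(n,k)$. With a least element adjoined, it is Eulerian by a theorem of Lam
\cite{Lam} and shellable by a theorem of Hersh and Kenyon \cite{HK}. We know of
no earlier progress on the unimodality conjecture beyond $n=8$. A limit theorem
does not suffice for it, since unimodality is also a statement about the tails.

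In this paper we prove that there is an $n_0$ such that $EP_n$ is rank-unimodal
for all $n\ge n_0$ (Theorem \ref{main}). We have not computed $n_0$, and the
finitely many cases $9\le n<n_0$ of the conjecture are not settled here.

Section 2 concerns all matchings. We prove that the numbers $T(n,k)$ are strictly
log-concave in $k$, so that the uncrossing poset is rank-unimodal for every $n$,
and we estimate their consecutive ratios. In Section 3 we show that $X(n,k)$
increases as long as $k$ is less than a small multiple of $n^2$. The proof uses
two maps on full matchings, one of which adds a crossing while the other removes
an arc. In Section 4 we treat the remaining ranks by expanding $X_n(q)$ in terms
of the polynomials $T_m(q)$, and complete the proof.

\section{Matchings}

We begin with an encoding of matchings by labeled paths. We then derive a
recurrence for $T(n,k)$, from which log-concavity follows, and prove three
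estimates for use in Section 4. Throughout the paper
\[
N_n=\binom n2,\qquad r=N_n-k,
\]
so that $r$ is the number of pairs of arcs that do not cross. The numbers
$T(n,k)$ and $X(n,k)$ are zero unless $0\le k\le N_n$. We write
$\Delta f(k)=f(k+1)-f(k)$, and $\Delta$ always acts on the number of crossings.

Read the points of a matching from left to right, and record a step $U=(1,1)$ for
each left endpoint and a step $D=(1,-1)$ for each right endpoint. This gives a
Dyck path. A $D$-step has \emph{height} $h$ if it descends from $h$ to $h-1$.
Just before such a step there are $h$ open arcs. Number them $1,\dots,h$ in the
order of their left endpoints. If the step closes the arc numbered $\ell$, we say
that it has \emph{level} $\ell$ and \emph{weight} $h-\ell$. The path together
with the levels is the \emph{history} of the matching. This encoding is classical
\cite{Flajolet}; a version for linked partitions with prescribed endpoints is
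given by Chen, Wu and Yan \cite{CWY}.

\begin{prop}\label{history}
Every Dyck path with $2n$ steps, with an arbitrary level $\ell\in[h]$ on each
$D$-step of height $h$, is the history of exactly one matching $M$ of $[2n]$.
Moreover,
\begin{enumerate}
\item $\crs(M)$ is the sum of the weights;
\item an interval is closed if and only if its steps form a Dyck path raised to
some height $b$, called its \emph{base}, and all its $D$-steps have level greater
than $b$.
\end{enumerate}
\end{prop}
\begin{proof}
The matching is rebuilt from left to right. The weight of a $D$-step counts the
arcs that open after the arc being closed and are still open, so each crossing is
counted once. The $b$ arcs that are open before an interval keep the numbers
$1,\dots,b$ until one of them is closed. The interval is closed exactly when none
of them is closed in it and no other arc is open at its end.
\end{proof}

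\begin{ex}\label{ex1}
The matching $\{1,8\},\{2,5\},\{3,7\},\{4,6\}$ has path $UUUUDDDD$, levels
$2,3,2,1$ and weights $2,0,0,0$. The only proper aligned interval whose steps
form a raised Dyck path is $[3,6]$. It has base $2$ and contains a step of level
$2$, so the matching is full.
\end{ex}

The path $U^nD^n$ shows that $T(n,k)>0$ for $0\le k\le N_n$.

\begin{prop}\label{recurrence}
For $n\ge1$ and every integer $k$,
\begin{equation}\label{rec}
(r+n)T(n,k)=(r+1)T(n,k-1)+n(2n-1)T(n-1,k).
\end{equation}
\end{prop}
\begin{proof}
The Touchard--Riordan formula \cite{Touchard,Riordan} states that
\[
(1-q)^nT_n(q)=\sum_{i=0}^n(-1)^i\frac{(2i+1)\,(2n)!}{(n-i)!\,(n+i+1)!}\,
q^{\binom{i+1}2}.
\]
The operator $L=\binom{n+1}2-q\frac{d}{dq}$ multiplies the $i$-th term by
$(n-i)(n+i+1)/2$. Hence it sends $(1-q)^nT_n(q)$ to
$n(2n-1)(1-q)^{n-1}T_{n-1}(q)$. Dividing by $(1-q)^{n-1}$, we obtain
\[
(1-q)LT_n(q)+nqT_n(q)=n(2n-1)T_{n-1}(q).
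\]
Comparing coefficients of $q^k$ gives \eqref{rec}.
\end{proof}

Up to a common factor, the coefficients in the Touchard--Riordan formula are
those of a divided difference at the triangular numbers. The next theorem may
therefore be seen as a discrete relative of the log-concavity of the B-splines of
Curry and Schoenberg \cite{CS}.

\begin{thm}\label{logconcave}
For every $n\ge1$ the sequence
\[
u(n,k)=T(n,k)\Big/\binom{r+n-1}{n-1},\qquad 0\le k\le N_n,
\]
is nondecreasing and log-concave. Consequently, for $0<k<N_n$,
\begin{equation}\label{strict}
T(n,k)^2\ge\Big(1+\frac{n-1}{r(r+n)}\Big)T(n,k-1)\,T(n,k+1).
\end{equation}
\end{thm}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Put $u(n,-1)=0$. By
\eqref{rec}, the difference $u(n,k)-u(n,k-1)$ vanishes for $k>N_{n-1}$, and for
$0\le k\le N_{n-1}$ it equals
\[
(2n-1)\,u(n-1,k)\,g(r),\qquad\text{where}\quad
g(r)=\binom{r-1}{n-2}\Big/\binom{r+n}{n}.
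\]
The ratio
\[
\frac{g(r)}{g(r+1)}=\frac{(r-n+2)(r+n+1)}{r(r+1)}=1-\frac{2(N_n-1-r)}{r(r+1)}
\]
is increasing for $n-1\le r\le N_n-1$, so $g$ is log-concave in the relevant
range. Thus the differences form a nonnegative log-concave sequence without
internal zeros. Convolution preserves this property \cite{Stanley}, so their
partial sums $u(n,k)$ are log-concave. Multiplying by the binomial coefficients
gives \eqref{strict}.
\end{proof}

For $1\le k\le N_n$ define
\[
\lambda(n,k)=\log\frac{T(n,k)}{T(n,k-1)},\qquad
\rho(n,k)=\frac{(2n-1)T(n-1,k)}{T(n,k)}.
\]
Since $r(r+n)\le n^2(n^2-1)/4$, inequality \eqref{strict} gives
\begin{equation}\label{curv}
\lambda(n,k)-\lambda(n,k+1)\ge n^{-3}.
\end{equation}
The recurrence \eqref{rec} can be written in the two forms
\begin{equation}\label{rho}
n\rho(n,k)=(r+n)\Big(1-\frac{u(n,k-1)}{u(n,k)}\Big)
=n-1+(r+1)\big(1-e^{-\lambda(n,k)}\big).
\end{equation}
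The first form shows that $\rho(n,k)$ is nonincreasing in $k$.

\begin{prop}\label{ratios}
For every $\varepsilon>0$ there is a $K\ge1$ such that, for large $n$ and
$\varepsilon n^2\le k\le N_n$,
\[
-\frac n{r+1}\le\lambda(n,k)\le\frac Kn,\qquad
\rho(n,k)\le\frac{K(r+n)}{n^2}\le K.
\]
\end{prop}
\begin{proof}
Write $n$ as a sum of at most $a=\lceil2/\varepsilon\rceil$ parts
$n_i\le\varepsilon n$, and place arbitrary matchings with $n_i$ arcs side by
side. This yields at least $\prod n_i!\ge n!/a^n$ matchings with at most
$\varepsilon n^2/2$ crossings. As $\binom{r+n-1}{n-1}\le n^{2n}/n!$, there is a
$k_0\le\varepsilon n^2/2$ with $u(n,k_0)\ge n^{-2}(ae^2)^{-n}$. On the other
hand $u(n,k)\le u(n,N_n)=1$. By Theorem \ref{logconcave},
\[
0\le\log\frac{u(n,k)}{u(n,k-1)}\le\frac{-\log u(n,k_0)}{k-k_0}\le\frac Kn
\]
for a suitable $K$. The logarithm of this ratio is
$\lambda(n,k)+\log\frac{r+n}{r+1}$, which gives the bounds on $\lambda$. The
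bound on $\rho$ follows from \eqref{rho}.
\end{proof}

The next estimate says that $\lambda$ and $\rho$ vary slowly in both arguments.

\begin{prop}\label{slow}
Fix $\varepsilon,\delta>0$. Suppose that $\varepsilon n^2\le k\le N_n$ and
$\rho(n,k)\ge\delta$. Then $\lambda(n,k)=O(1/n)$, and for $0\le j\le n^{1/4}$
and $|i|\le n$ we have
\begin{align*}
\lambda(n-j,k+i)&=\lambda(n,k)+O\big((j+1)n^{-3/2}\big),\\
\rho(n-j,k+i)&=\rho(n,k)+O\big((j+1)n^{-1/2}\big).
\end{align*}
The implied constants depend only on $\varepsilon$ and $\delta$.
\end{prop}
\begin{proof}
By Proposition \ref{ratios}, $r+n\ge\delta n^2/K$. We only consider pairs
$(m,k')$ with $n-n^{1/4}\le m\le n$ and $|k'-k|\le2n^{3/2}$. For large $n$ they
satisfy $k'\ge\varepsilon n^2/2$, and $N_m-k'$ is at least a positive constant
times $n^2$. Proposition \ref{ratios}, applied with $\varepsilon/2$, gives
$\lambda(m,k')=O(1/n)$. By \eqref{rho}, any two such pairs satisfy
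\begin{equation}\label{transfer}
\rho(m_1,k_1)-\rho(m_2,k_2)
=O\big(n\,|\lambda(m_1,k_1)-\lambda(m_2,k_2)|+n^{-1/2}\big).
\end{equation}
Hence it is enough to prove the estimate for $\lambda$.

We first show that
\begin{equation}\label{ink}
\lambda(m,k')=\lambda(m,k)+O(n^{-3/2})\qquad\text{for }|k'-k|\le n^{3/2}.
\end{equation}
Let $1\le v\le n^{3/2}$, and define $\gamma>0$ and $q$ by
\[
2\gamma=\lambda(m,k')-\lambda(m,k'+v),\qquad
-2\log q=\lambda(m,k')+\lambda(m,k'+v).
\]
Choose a matching $M$ of $[2m]$ with probability proportional to $q^{\crs(M)}$,
and put $Z=\crs(M)$. The probabilities $P(Z=z)$ drop by a factor of at least
$e^{\gamma}$ at each step to the left of $k'$ and at each step to the right of
$k'+v$. So, conditioned on $Z\le k'$ or on $Z\ge k'+v$, the distance from $Z$ to
the interval $[k',k'+v]$ is stochastically dominated by an exponential variable
of rate $\gamma$. Therefore
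\[
E(Z-k')^2\le2v^2+4\gamma^{-2}.
\]

For a lower bound, condition on the Dyck path of $M$. If the heights of its
$D$-steps have sum less than $\varepsilon n^2/4$, then
$|Z-k'|\ge\varepsilon n^2/4$. Otherwise at least $\varepsilon n/8$ of the heights
are at least $\varepsilon n/8$. By Proposition \ref{history}, $Z$ is then a sum
of independent weights. Since $\log q=O(1/n)$, the law of the weight of a step of
height $h$ is within a constant factor of the uniform law on $\{0,\dots,h-1\}$.
For $h\ge2$ its variance is thus at least a constant times $h^2$. In both cases
the conditional expectation of $(Z-k')^2$ is at least $cn^3$, where $0<c<1$
depends only on $\varepsilon$ and $\delta$. Taking
$v=\lfloor\frac12\sqrt c\,n^{3/2}\rfloor$, we find $\gamma=O(n^{-3/2})$. A bounded
number of intervals of length $v$ cover the range in \eqref{ink}, and $\lambda$
is monotone, so \eqref{ink} follows.

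Next we pass from $m$ to $m-1$, assuming that $\rho(m,k)\ge\delta/2$. We have
\[
\lambda(m,k')-\lambda(m-1,k')=\log\frac{\rho(m,k'-1)}{\rho(m,k')}\ge0.
\]
By \eqref{transfer} and \eqref{ink}, the sum of these differences over
$k<k'\le k+n^{3/2}$ is $O(n^{-1/2})$. So one of them is $O(n^{-2})$, and for this
$k'$,
\[
\lambda(m,k)\ge\lambda(m-1,k)\ge\lambda(m-1,k')
\ge\lambda(m,k')-O(n^{-2})\ge\lambda(m,k)-O(n^{-3/2}).
\]
Apply this for $m=n,n-1,\dots$ in turn. After $j\le n^{1/4}$ steps $\lambda$ has
changed by $O(jn^{-3/2})$. By \eqref{transfer}, $\rho$ has changed by
$O(n^{-1/4})$, so the assumption $\rho\ge\delta/2$ remains valid. Together with
\eqref{ink}, this proves the proposition.
\end{proof}

The number of crossings of a uniform random matching has mean $\mu_n=n(n-1)/6$
and variance $\sigma_n^2=n(n-1)(n+3)/45$, and after standardization it converges
in law to a standard normal variable \cite{FN}. We need a local version of this
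theorem. Let $\varphi$ be the standard normal density.

\begin{prop}\label{localT}
For $d=0,1,2$, uniformly in $k$,
\[
\sigma_n^{d+1}\,\frac{\Delta^dT(n,k)}{T_n(1)}
=\varphi^{(d)}\Big(\frac{k-\mu_n}{\sigma_n}\Big)+o(1).
\]
\end{prop}
\begin{proof}
A uniform matching is generated by $n$ independent chords with uniform endpoints
on a circle. Changing one chord changes the number of crossings by less than $n$.
By the bounded differences inequality \cite{McD}, the probability of having fewer
than $n^2/12$ crossings is exponentially small. Hence, with an exponentially
small probability of exception, the Dyck path has at least $n/24$ $D$-steps of
height at least $n/24$. For $|t|\le\pi$, the characteristic function of the weight
of a step of height $h\ge2$ has modulus
\[
\Big|\frac{\sin(ht/2)}{h\sin(t/2)}\Big|\le\exp\big(-c_0\min(h^2t^2,1)\big),
\]
where $c_0>0$ is absolute. Conditioning on the path, we get
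\[
|T_n(e^{\mathrm it})|\le\big(e^{-c_1n^3t^2}+2e^{-c_1n}\big)T_n(1)
\]
for some $c_1>0$ and all large $n$. Now substitute $t=s/\sigma_n$ in
\[
\Delta^dT(n,k)=\frac1{2\pi}\int_{-\pi}^{\pi}
(e^{-\mathrm it}-1)^d\,T_n(e^{\mathrm it})\,e^{-\mathrm ikt}\,dt,
\]
and put $x=(k-\mu_n)/\sigma_n$. By the central limit theorem and dominated
convergence, the left side of the assertion is
$\frac1{2\pi}\int_{\mathbb R}(-\mathrm is)^de^{-s^2/2-\mathrm isx}\,ds+o(1)$,
uniformly in $x$. The integral equals $\varphi^{(d)}(x)$.
\end{proof}

\section{Full matchings with few crossings}

In this section we show that $X(n,k)$ is increasing for $k\le\varepsilon n^2$.
Full matchings can be very rare among all matchings in this range, so we work
with them directly. First we prove that the recurrence \eqref{rec} survives as an
inequality. This reduces the problem to an upper bound for $X(n,k)/X(n-1,k)$,
which we obtain by removing a peak from the history.

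Place the points $1,\dots,2n$ clockwise on a circle. The complement of a union of
arcs is again a union of arcs. Hence a matching is full if and only if no proper
nonempty circular interval is both a union of arcs and a union of pairs
$\{2i-1,2i\}$. In particular, rotation by two points preserves fullness.

For a point $i$ with partner $e$, let $\nu_i(M)$ be the number of arcs of $M$ with
both endpoints in the open clockwise interval from $i$ to $e$. An arc that does
not cross $\{i,e\}$ lies on exactly one side of it. Thus, if $\crs(M)=k$,
\begin{equation}\label{nu}
\sum_{i=1}^{2n}\nu_i(M)=2r.
\end{equation}
We use the numbers $\nu_i$ in a weighted double count. It is similar to the use of
the Lehmer code in the Bruhat order by Gaetz and Gao \cite{GG}.

\medskip
\noindent\underline{\bf A map $\tau_i$ that adds a crossing.}\\
Suppose that $\nu_i(M)>0$. Among the arcs counted by $\nu_i(M)$, let $\{a,b\}$ be
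the one that ends last, so that $i,a,b,e$ occur in clockwise order. Replace
$\{i,e\}$ and $\{a,b\}$ by $\{i,b\}$ and $\{a,e\}$. The result is $\tau_i(M)$.

\begin{prop}\label{raise}
For $n\ge2$ and $0\le k\le N_n$,
\begin{equation}\label{ineq}
(r+n)X(n,k)\ge(r+1)X(n,k-1)+\binom{n+1}2X(n-1,k).
\end{equation}
\end{prop}
\begin{proof}
The two new arcs of $\tau_i(M)$ cross, and the two old ones do not. Any other arc
crosses as many new arcs as old ones, unless it joins the interval $(i,a)$ to the
interval $(b,e)$. By the choice of $b$, no arc joins $(i,b)$ to $(b,e)$ or lies
inside $(b,e)$. Therefore
\[
\crs(\tau_i(M))=\crs(M)+1,\qquad \nu_i(\tau_i(M))=\nu_i(M)-1.
\]
Moreover, in $\tau_i(M)$ the point $e$ is the first point after $b$ whose partner
lies in $(i,b)$. So $\tau_i$ is injective. A closed interval of $\tau_i(M)$
contains both or neither of the new arcs, since they cross, and is therefore
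closed in $M$. So $\tau_i$ preserves fullness.

Call an arc \emph{isolated} if no arc crosses it. The arc of $\tau_i(M)$ at $i$ is
not isolated. By \eqref{nu} and the properties just proved,
\[
2(r+1)X(n,k-1)\le\sum_{M}\ \sum_{i}\big(\nu_i(M)+1\big),
\]
where $M$ runs over the full matchings with $k$ crossings, and $i$ over the
endpoints of the arcs of $M$ that are not isolated. Taken over all $i$, the inner
sum would be $2r+2n$. An isolated arc $\{i,e\}$ has $\nu_i+\nu_e=n-1$, so it
lowers this sum by $n+1$.

It remains to find $nX(n-1,k)$ isolated arcs in these matchings. Insert an arc
$\{2,3\}$ between the first two points of a full matching of $[2n-2]$. The result
is full, because a closed aligned interval contains all or none of the points
$1,2,3,4$. By rotation, each of the $n$ isolated arcs $\{2i,2i+1\}$ occurs in at
least $X(n-1,k)$ of our matchings.
\end{proof}

For large $n$, $m\in\{n-1,n\}$ and $k\le n^2/10$ we have $N_m-k\ge n^2/3$.
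Dropping the last term of \eqref{ineq}, we see that
\begin{equation}\label{weak}
X(m,k')\le e^{3(k-k')/n}X(m,k)\qquad\text{for }k'\le k\le n^2/10.
\end{equation}

A \emph{peak} of a matching is a pair of consecutive steps $UD$ in its history.
The height, level and weight of a peak are those of its $D$-step. An \emph{arch}
is an interval that begins with a $U$-step and ends at the first return of the
path to the height from which that step started. Every arch has even length.

\medskip
\noindent\underline{\bf A map $\psi$ that removes a peak.}\\
Let $M$ be a full matching of $[2n]$, $n\ge2$, with a peak of height $h$ and level
$\ell$ at the points $p,p+1$.
\begin{description}
\item[Step 1.] Delete the two steps of the peak, and keep all other levels. This
gives the history of a matching $M'$ of $[2n-2]$. If $M'$ is full, set
$\psi(M,p)=M'$.
\item[Step 2.] Otherwise, let $I_0$ be a shortest aligned closed interval of $M'$.
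Change the level of the last step of $I_0$ to $\ell$. The result is $\psi(M,p)$.
\end{description}

\begin{ex}
For the matching of Example \ref{ex1} we have $p=4$ and $\ell=2$. Step 1 gives
$\{1,6\},\{2,5\},\{3,4\}$, with levels $3,2,1$ and $I_0=[3,4]$. Step 2 changes the
levels to $2,2,1$, and yields the full matching $\{1,6\},\{2,4\},\{3,5\}$.
\end{ex}

\begin{prop}\label{remove}
The matching $\psi(M,p)$ is well defined and full. It has $\crs(M)-d$ crossings,
where $0\le d\le h-\ell$. The triple $(\psi(M,p),p,d)$ arises from at most two
matchings $M$.
\end{prop}
\begin{proof}
The peak is cut out at a vertex of the path of $M'$ of height $h-1$, so $h$ is
determined by $\psi(M,p)$ and $p$. If $M'$ is full, then $d=h-\ell$, and the
triple determines $\ell$ and $M$.

Suppose that $M'$ is not full, and let $I$ be any proper aligned closed interval
of $M'$. Then $I$ contains both $p-1$ and $p$, for otherwise its steps would form
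a proper aligned closed interval of $M$. Restoring the peak turns $I$ into a
proper aligned interval of $M$, which is not closed. By Proposition
\ref{history}, $\ell$ is at most the base of $I$. The intersection $I\cap I_0$ is
nonempty, aligned and closed, so $I_0\subseteq I$. In particular $I_0$ is unique.
It is an arch, since otherwise it would split into shorter aligned closed
intervals.

Let $h_0$ be the height of the last step of $I_0$. Then $I_0$ has base $h_0-1$,
its last step has level $h_0$ in $M'$, and $\ell<h_0\le h-1$. So Step 2 lowers a
level. This creates no closed interval. It destroys every proper aligned closed
interval $I$, because $I$ contains the altered step and has base at least $\ell$.
Hence $\psi(M,p)$ is full, and
\[
d=(h-\ell)-(h_0-\ell)=h-h_0 .
\]
The altered step is the first $D$-step of height $h-d$ after the cut, and its
level is $\ell$. So in this case too the triple determines $M$.
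\end{proof}

To make use of $\psi$, we need many matchings with many peaks.

\begin{prop}\label{peaks}
There are $\beta,\varepsilon>0$ such that, for large $n$ and
$k\le\varepsilon n^2$, at least half of the full matchings of $[2n]$ with $k$
crossings have more than $\beta n$ peaks.
\end{prop}
\begin{proof}
First let $k\le n/4$. A $D$-step of height $h$ lies in exactly one arch of each
base $0,1,\dots,h-1$. If it has weight $w$, then it violates the condition on
levels in Proposition \ref{history} for exactly $w$ arches. So at most $k$ arches
are not closed. Each $D$-step at an even point ends an aligned arch. Hence a full
matching has at most $k+1$ $D$-steps at even points, and it has equally many
$U$-steps at odd points. Among the pairs $(2i,2i+1)$ with $1\le i<n$, at least
$n-2k-3$ are therefore peaks. This suffices if $\beta<1/4$.

Now let $n/4<k\le\varepsilon n^2$. We construct many full matchings. Let $H$ be an
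odd integer with $|H-n/400|\le1$. Consider the paths $U^HWD^H$, where $W$ is a
sequence of $n-H$ blocks, $H$ of which are $DU$ and the rest $UD$. There are
$\binom{n-H}H\ge360^H$ such paths. Each has at most $2H$ $D$-steps at even points,
and its $i$-th $D$-step has height at least $\min(H,n+1-i)$. For $1\le i<n$ put
$g_i=\min(H-1,n-i)$, and choose integers $w_i$ with
\begin{equation}\label{vectors}
0\le w_i<g_i,\qquad w_1+\dots+w_{n-1}\le k-2H.
\end{equation}
Give the $i$-th $D$-step the weight $w_i$ if it is at an odd point, and $w_i+1$ if
it is at an even point. Give the last step the weight $0$. The resulting matching
has at most $k$ crossings. It is also full. Indeed, if it had a proper aligned
closed interval, then by taking the complement if necessary we would find one
that ends before $2n$. Its last step would be at an even point and have weight
$0$.

To count the solutions of \eqref{vectors}, take any nonnegative integers
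$x_1,\dots,x_{n-1}$ with sum at most $k-2H$, and write $x_i=y_ig_i+w_i$ with
$0\le w_i<g_i$. Since $k-2H\ge n/5$, the number of vectors $x$ is
\[
\binom{n-1+k-2H}{n-1}\ge6^{-2H}\binom{n-1+k}{n-1}.
\]
The values $g_i<H-1$ are distinct, so the corresponding $y_i$ describe a partition
of an integer not exceeding $k$. The other $y_i$ have sum at most
$500\varepsilon n$. As an integer $m$ has at most $e^{3\sqrt m}$ partitions, the
number of vectors $y$ is at most
\[
(k+1)\,e^{3\sqrt k}\binom{n+\lfloor500\varepsilon n\rfloor}{n},
\]
which is at most $2^H$ if $\varepsilon$ is small. Combining these bounds with
\eqref{weak}, we obtain, again for small $\varepsilon$,
\[
5^H\binom{n-1+k}{n-1}\le\sum_{k'\le k}X(n,k')
\le(k+1)e^{3\varepsilon n}X(n,k)\le2^HX(n,k).
\]

A Dyck path with $j$ peaks is determined by two compositions of $n$ into $j$
parts. So if $\beta$ is small, at most $2^H$ paths have at most $\beta n$ peaks.
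Each path carries at most $\binom{n-1+k}{n-1}$ matchings with $k$ crossings. Thus
at most $(4/5)^HX(n,k)$ matchings with $k$ crossings have at most $\beta n$ peaks.
\end{proof}

\begin{thm}\label{low}
There is an $\varepsilon>0$ such that $X(n,k-1)<X(n,k)$ for large $n$ and
$1\le k\le\varepsilon n^2$.
\end{thm}
\begin{proof}
Take $\beta<1/4$ and $\varepsilon$ from Proposition \ref{peaks}. Put
$\alpha=\beta/40$, and decrease $\varepsilon$ so that
$\varepsilon\le\alpha\beta/2$. A matching with $k\le\varepsilon n^2$ crossings has
at most $\beta n/2$ steps of weight greater than $\alpha n$. Count the pairs
consisting of a full matching with $k$ crossings and a peak of weight at most
$\alpha n$. By Propositions \ref{peaks} and \ref{remove} and by \eqref{weak},
\[
\frac{\beta n}4X(n,k)\le4n\sum_{0\le d\le\alpha n}X(n-1,k-d)
\le5\alpha n^2X(n-1,k).
\]
Hence $X(n-1,k)\ge\frac2nX(n,k)$. Now \eqref{ineq} gives
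\[
(r+1)\big(X(n,k)-X(n,k-1)\big)\ge\binom{n+1}2X(n-1,k)-(n-1)X(n,k)\ge2X(n,k).
\]
Finally, $X(n,k)>0$ by \eqref{ineq} and induction, starting from $X(1,0)=1$.
\end{proof}

\section{Full matchings with many crossings}

For $k\ge\varepsilon n^2$ we compare $X(n,k)$ with $T(n,k)$. We first express
$X_n(q)$, up to a negligible remainder, through the polynomials $T_m(q)$ with $m$
close to $n$. We then show that $\Delta X(n,k)$ has the sign of $\Delta T(n,k)$
away from the mean, and describe $X(n,k)$ near the mean by a local limit theorem.

\subsection{An expansion}

Let $\mathcal T(z)=1+\sum_{n\ge1}T_n(q)z^n$. In a nonempty matching, delete the
maximal aligned closed intervals that do not contain the point $1$. What remains
is a full matching, say of $[2m]$. Conversely, an arbitrary matching, possibly
empty, may be inserted after each of its $m$ even points, and the numbers of
crossings add. Therefore
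\[
\mathcal T(z)=1+\sum_{m\ge1}X_m(q)\,z^m\mathcal T(z)^m.
\]
This is the relation between moments and free cumulants \cite{NS}. For $n\ge2$,
Lagrange inversion gives $X_n(q)=-\frac1{n-1}[z^n]\mathcal T(z)^{1-n}$, that is,
\begin{equation}\label{lagrange}
X_n(q)=\sum_{s=0}^{n-1}\frac{(-1)^s}{s+1}\binom{n+s-1}{s}
\sum_{\substack{n_0+\dots+n_s=n\\ n_0,\dots,n_s\ge1}}T_{n_0}(q)\cdots T_{n_s}(q).
\end{equation}
Let $n$ be large, and put $J=\lfloor n^{1/4}\rfloor$. Collecting the terms that
have a part $n-j$ with $j\le J$, we obtain
\begin{equation}\label{expansion}
X(n,k)=\sum_{j=0}^J\sum_{i=0}^{N_j}p(j,i)\,T(n-j,k-i)+E(n,k).
\end{equation}
Here $E(n,k)$ comes from the terms whose parts are all less than $n-J$, we have
$p(0,0)=1$, and for $j\ge1$,
\[
\sum_ip(j,i)q^i=\sum_{s=1}^j(-1)^s\binom{n+s-1}s
\sum_{\substack{j_1+\dots+j_s=j\\ j_1,\dots,j_s\ge1}}T_{j_1}(q)\cdots T_{j_s}(q).
\]

\begin{prop}\label{bounds}
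\mbox{}
\begin{enumerate}
\item For $j\le J$ we have
\[
\sum_{i\ge0}|p(j,i)|\le\frac{(4n)^j}{j!},\qquad
\sum_{i\ge1}|p(j,i)|\le\frac{j^2}n\cdot\frac{(4n)^j}{j!}.
\]
For fixed $j$, $p(j,0)\sim(-n)^j/j!$.
\item For large $n$ and all $k$, $|E(n,k)|\le n^{-10}T_n(1)$.
\item Fix $\varepsilon>0$. For large $n$ and $\varepsilon n^2\le k\le N_n$,
$|E(n,k)|\le n^{-8}T(n,k)$.
\end{enumerate}
\end{prop}
\begin{proof}
For $a\le j$ we have $T_a(1)=(2a-1)!!\le(2j)^{a-1}$. Hence the absolute values of
the coefficients contributed by a given $s$ have sum at most
\[
\binom{j-1}{s-1}\frac{(2n)^s}{s!}(2j)^{j-s}
\le\binom{j-1}{s-1}\frac{(2n)^j}{j!}\Big(\frac{j^2}n\Big)^{j-s}.
\]
Since $j^2\le n$, and since the term with $s=j$ is the constant
$(-1)^j\binom{n+j-1}j$, the first statement follows.

Let $E^+(q)$ be the sum of the terms of \eqref{lagrange} that make up $E$, all
taken with a plus sign. We claim that for fixed $K\ge1$ and large $n$,
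\begin{equation}\label{tail}
E^+(q)\le n^{-10}T_n(q)\qquad\text{whenever }q\ge e^{-K/n}.
\end{equation}
Divide $n$ independent random chords into groups of sizes $n_0,\dots,n_s$. The
total number of crossings is at least the sum of the numbers of crossings within
the groups, and these are independent. So for $q\ge1$ the ratio
$T_{n_0}(q)\cdots T_{n_s}(q)/T_n(q)$ is at most its value at $q=1$. We may thus
assume that $q\le1$.

Put $\theta_m=T_m(q)/T_{m-1}(q)$. The arc at the point $1$ can be added to a
matching of $[2m-2]$ in $2m-1$ ways, each creating fewer than $m$ crossings.
Hence $e^{-K}m\le\theta_m\le2m$ for $m\le n$. By Proposition \ref{history},
$T_m(q)=\langle B^{2m}e_0,e_0\rangle$, where $B$ is the symmetric matrix whose
only nonzero entries are $B_{h-1,h}=B_{h,h-1}=(1+q+\dots+q^{h-1})^{1/2}$, $h\ge1$.
The Cauchy--Schwarz inequality for $B^{m-1}e_0$ and $B^{m+1}e_0$ shows that
$\theta_m$ is nondecreasing. Let $\kappa=e^{-K}/4$. For $1\le a\le b$ and
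$a+b\le n$,
\[
\frac{T_a(q)T_b(q)}{T_{a+b-1}(q)}=\prod_{i=2}^a\frac{\theta_i}{\theta_{b+i-1}}
\le4\cdot2^{-\kappa a},
\]
because every factor is at most $1$, and those with $i\le\kappa a$ are at most
$1/2$.

In a term of $E^+$ choose a largest part, and call the other parts
$j_1,\dots,j_s$. Their sum exceeds $J$. Merging them into the largest part one at
a time, we get
\[
\frac{T_{n_0}(q)\cdots T_{n_s}(q)}{T_n(q)}
\le4^s\,2^{-\kappa(j_1+\dots+j_s)}\,\frac{T_{n-s}(q)}{T_n(q)}
\le\Big(\frac{4e^{K+1}}n\Big)^s2^{-\kappa(j_1+\dots+j_s)},
\]
where we used $n(n-1)\cdots(n-s+1)\ge(n/e)^s$. There are $s+1$ positions for the
largest part, and $\binom{n+s-1}s\le(2n)^s/s!$. Therefore
\[
\frac{E^+(q)}{T_n(q)}\le2^{-\kappa J/2}\sum_{s\ge1}\frac1{s!}
\Big(8e^{K+1}\sum_{a\ge1}2^{-\kappa a/2}\Big)^s=O(2^{-\kappa J/2}),
\]
which proves \eqref{tail}.

The choice $q=1$ gives the second statement. For the third, take
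$q=e^{-\lambda(n,k)}$, which is allowed by Proposition \ref{ratios}. By
log-concavity, $T(n,k)q^k$ is a largest term of $T_n(q)$. Hence
$|E(n,k)|q^k\le E^+(q)\le n^{-8}T(n,k)q^k$.
\end{proof}

\subsection{Ranks away from the mean}

We distinguish two cases according to the size of $\rho(n,k)$. When it is small,
the term $j=0$ dominates the expansion \eqref{expansion}.

\begin{prop}\label{top}
For every $\varepsilon>0$ there is a $\delta>0$ with the following property. If
$n$ is large, $\varepsilon n^2\le k<N_n$ and $\rho(n,k)\le\delta$, then
$\Delta T(n,k)<0$ and $\Delta X(n,k)<0$.
\end{prop}
\begin{proof}
Let $K$ be the constant of Proposition \ref{ratios} for $\varepsilon/2$, let
$\delta\le1/8$, and put $R=r+n-1$, so that $n\le R\le n^2$. We have
$\rho(n,k+1)\le\delta$ and $T(n,k+1)\le2T(n,k)$. By \eqref{rec},
\begin{equation}\label{mainterm}
-R\,\Delta T(n,k)=(n-1)T(n,k)-n\rho(n,k+1)T(n,k+1)\ge\frac n2T(n,k).
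\end{equation}

Now let $m=n-j$ and $k'=k-i$, where $1\le j\le J$ and $0\le i\le N_j$. We claim
that
\begin{equation}\label{diff}
|\Delta T(m,k')|\le\frac{2Kjn}R\,T(m,k').
\end{equation}
Proposition \ref{ratios} gives $\Delta T(m,k')\le(2K/n)T(m,k')$, which is enough
in one direction. In the other direction the bound is trivial if $R\le2jn$. If
$R>2jn$, then $R'=N_m+m-k'-1\ge R-jn\ge R/2$, and \eqref{rec} gives
$-R'\Delta T(m,k')\le(m-1)T(m,k')$. This proves \eqref{diff}.

Since $\rho(n,k)\le\delta$, repeated use of Proposition \ref{ratios} gives
\[
T(n-j,k)\le\delta\,(K/n)^j\,T(n,k)\qquad(1\le j\le J).
\]
If $i\ge1$, then $j\ge2$, and we use in addition
\[
T(n-j,k-i)\le T(n-j+1,k).
\]
To see this, note that $k-i\ge ni$, so the path of a matching with $k-i$ crossings
reaches height $i$. Add an arc from a new first point to the first place where
the path has height $i$. This creates exactly $i$ crossings, and is injective.

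By these bounds and Proposition \ref{bounds},
\[
|\Delta X(n,k)-\Delta T(n,k)|\le
\Big(\frac{2K\delta n}R\sum_{j\ge1}j(1+j^2)\frac{(4K)^j}{j!}+3n^{-8}\Big)T(n,k).
\]
If $\delta$ is small in terms of $K$, the right side is less than
$\frac n{2R}T(n,k)$. The result follows from \eqref{mainterm}.
\end{proof}

When $\rho(n,k)$ is not small, every fixed $j$ contributes, and the contributions
sum to an exponential.

\begin{prop}\label{bulk}
Fix $\varepsilon,\delta>0$. Uniformly for $\varepsilon n^2\le k<N_n$ with
$\rho(n,k)\ge\delta$,
\[
\frac{\Delta X(n,k)}{T(n,k)}
=\lambda(n,k)\big(e^{-\rho(n,k)/2}+o(1)\big)+O(n^{-3/2}).
\]
\end{prop}
\begin{proof}
Write $\lambda=\lambda(n,k)$ and $\rho=\rho(n,k)$, and let $K$ be as in
Proposition \ref{ratios}. Let $j\le J$ and $i\le N_j\le\sqrt n$. By Proposition
\ref{slow},
\[
\Delta T(n-j,k-i)=T(n-j,k-i)\Big(\lambda+O\big((j+1)n^{-3/2}\big)\Big)
\]
and
\[
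\frac{T(n-j,k-i)}{T(n,k)}
=\big(1+O(n^{-1/2})\big)\prod_{m=n-j+1}^n\frac{\rho(m,k)}{2m-1}.
\]
The last expression is at most $2(K/n)^j$, and for fixed $j$ it is asymptotic to
$(\rho/2n)^j$. By Proposition \ref{bounds}, the sum
\[
\sum_ip(j,i)\,\frac{T(n-j,k-i)}{T(n,k)}
\]
equals $(-\rho/2)^j/j!+o(1)$ for fixed $j$, and the absolute values of its terms
add up to at most $2(4K)^j/j!$. Moreover $\Delta E(n,k)=O(n^{-8})T(n,k)$. Applying
$\Delta$ to \eqref{expansion} and summing over $j$ gives the result.
\end{proof}

\begin{thm}\label{far}
For every $\varepsilon>0$ there is an $A$ such that, for large $n$ and
$\varepsilon n^2\le k<N_n$,
\[
\Delta X(n,k)>0\ \text{ if }\ k\le\mu_n-A\sigma_n,\qquad
\Delta X(n,k)<0\ \text{ if }\ k\ge\mu_n+A\sigma_n.
\]
\end{thm}
\begin{proof}
By Proposition \ref{localT}, $\Delta T(n,k)$ is positive at
$k=\lfloor\mu_n-\sigma_n\rfloor$ and negative at $k=\lceil\mu_n+\sigma_n\rceil$.
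Let $A>2$ and $|k-\mu_n|\ge A\sigma_n$. By \eqref{curv}, both $\lambda(n,k)$ and
$\Delta T(n,k)$ have the sign of $\mu_n-k$, and
\[
|\lambda(n,k)|\ge(A-2)\sigma_nn^{-3}\ge\frac{A-2}7\,n^{-3/2}.
\]
Take $\delta$ from Proposition \ref{top}. If $\rho(n,k)\le\delta$, that
proposition shows that $\Delta X(n,k)$ and $\Delta T(n,k)$ have the same sign.
Otherwise $\delta<\rho(n,k)\le K$, and for large $A$ Proposition \ref{bulk} shows
that $\Delta X(n,k)$ has the sign of $\lambda(n,k)$.
\end{proof}

\subsection{Unimodality}

The ranks that remain lie within a bounded number of standard deviations of the
mean. They are covered by the following analog of Proposition \ref{localT}.

\begin{thm}\label{localX}
For $d=0,1,2$, uniformly in $k$,
\[
\sigma_n^{d+1}\,\frac{\Delta^dX(n,k)}{(2n-1)!!}
=e^{-1/2}\,\varphi^{(d)}\Big(\frac{k-\mu_n}{\sigma_n}\Big)+o(1).
\]
\end{thm}
\begin{proof}
For $j\le J$ and $i\le N_j$ we have $\sigma_{n-j}\sim\sigma_n$ and
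$\mu_n-\mu_{n-j}-i=O(n^{5/4})=o(\sigma_n)$. By Proposition \ref{localT},
\[
\sigma_n^{d+1}\,\frac{\Delta^dT(n-j,k-i)}{T_{n-j}(1)}
=\varphi^{(d)}\Big(\frac{k-\mu_n}{\sigma_n}\Big)+o(1),
\]
uniformly in $i$, $j$ and $k$. By Proposition \ref{bounds}, the sum
$\sum_ip(j,i)T_{n-j}(1)/T_n(1)$ tends to $(-1/2)^j/j!$ for fixed $j$, and the
absolute values of its terms add up to at most $4^j/j!$. The same proposition
shows that the contribution of $E$ to \eqref{expansion} is negligible. Summing
over $j$ completes the proof.
\end{proof}

\begin{thm}\label{main}
For all sufficiently large $n$, the electrical poset $EP_n$ is rank-unimodal. More
precisely, there is an integer $m=n^2/6+o(n^{3/2})$ such that
\[
X(n,0)<X(n,1)<\dots<X(n,m)\ge X(n,m+1)>\dots>X(n,N_n).
\]
\end{thm}
\begin{proof}
Take $\varepsilon$ from Theorem \ref{low}, and apply Theorem \ref{far} with
$\varepsilon/2$. Write $x=(k-\mu_n)/\sigma_n$, where $0\le k<N_n$. By these two
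theorems, $\Delta X(n,k)$ is positive for $x\le-A$ and negative for $x\ge A$.

Fix $0<\eta<1/2$. The function $\varphi'$ is positive on $[-A,-\eta]$ and negative
on $[\eta,A]$. By Theorem \ref{localX} with $d=1$, the same is true of
$\Delta X(n,k)$ for large $n$. The function $\varphi''$ is negative on
$[-1/2,1/2]$. By Theorem \ref{localX} with $d=2$, $\Delta X(n,k)$ is strictly
decreasing on this range. Thus $\Delta X(n,k)$ is first positive and then
negative, with at most one zero in between. The change of sign occurs within
$\eta\sigma_n+1$ of $\mu_n$, and $\eta$ may be taken arbitrarily small.
\end{proof}

\end{document}
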